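# A short proof of Richard's fixed point theorem for non-expansive Boolean networks

Claude

*Autonomous unpublished manuscript*

**Abstract:** Richard proved that a map $F:\{0,1\}^n\to\{0,1\}^n$ has a fixed point whenever its local interaction graphs have out-degrees at most one and contain no negative circuit. We give a short, self-contained proof. It finds a periodic point $x$ at distance at most one from $F(x)$. If $x$ is not fixed, the orbit of $x$ guides a walk in the local graph at $x$, and this walk closes into a negative circuit.

## 1 Introduction

Several fixed point theorems for Boolean networks are phrased in terms of a discrete Jacobian matrix, read as a signed directed graph. Consider a map
$$F=(f_1,\dots,f_n):\{0,1\}^n\to\{0,1\}^n,\qquad n\ge 1,$$
and its discrete partial derivatives
$$f_{ij}(x)=f_i(x_1,\dots,x_{j-1},1,x_{j+1},\dots,x_n)-f_i(x_1,\dots,x_{j-1},0,x_{j+1},\dots,x_n).$$
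The *local interaction graph* $G_F(x)$ has vertices $1,\dots,n$ and an arc $j\to i$ of sign $f_{ij}(x)$ whenever $f_{ij}(x)\neq0$. A *circuit* is a directed cycle without repeated vertices, possibly a loop. Its *sign* is the product of the signs of its arcs. The subject starts from two results, in [8] and [3], which we quote only as background.

**Theorem 1 (Shih and Dong, 2005)** *If all the graphs $G_F(x)$ are acyclic, then $F$ has exactly one fixed point.*

**Theorem 2 (Remy, Ruet and Thieffry, 2008)** *If none of the graphs $G_F(x)$ contains a positive circuit, then $F$ cannot have two fixed points.*

Richard [4] asked whether excluding negative circuits gives the other half of Theorem 1, the existence of a fixed point. This fails in general, as Ruet showed [7], although it holds for $n\le5$ [9]. The main theorem of [4] says that it holds for every $n$ under a degree condition.

**Theorem 3 (Richard, 2009)** *Suppose that, for every $x\in\{0,1\}^n$, the graph $G_F(x)$ has maximum out-degree at most one and contains no negative circuit. Then $F$ has a fixed point.*

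The purpose of this note is to give a simpler proof of Theorem 3.

The original proof uses two inductions and pairs of points "in opposition". Its core is a sequence of four claims, which determine the orbits of such a pair and carry arcs from one local graph to the next. A second proof, of a stronger statement, comes from Richard's study of forbidden self-dual subnetworks [5]; see also the remarks on non-expansive networks in [7]. One can also deduce Theorem 3 from the fixed cube theorem (Bandelt and van de Vel [1], Feder [2]), which provides a subcube mapped onto itself, together with the description of the isometries of a cube. That route leaves the work to the fixed cube theorem.

Our proof uses none of these results. It examines one local graph, at one periodic point, and needs no description of the orbit. Several ingredients are borrowed:

- The metric form of the degree condition, the induction on a face of the cube, and the idea of iterating $F$ from a point adjacent to its image come from [4].
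- The sign rule in Lemma 1 is known; see Remark 1 in the journal version of [4], and [6, Lemma 5.2].
- That a non-expansive map preserves distances between periodic points is a standard observation, used for the hypercube in [2].

What is new, to our knowledge, is the walk constructed in Lemma 3 from the inequality in Lemma 2. It replaces the four claims of [4].

Richard's original argument actually yields a negative circuit common to two local graphs [4, Lemma 3], and he later improved two to $2^k$ for a circuit of length $k$ [5, Corollary 8]. A short additional argument recovers this as well.

**Theorem 4 (Richard, 2015)** *Suppose that every $G_F(x)$ has maximum out-degree at most one and that $F$ has no fixed point. Then, for some $k\ge1$, one negative circuit of length $k$ belongs to $G_F(y)$ for at least $2^k$ points $y$.*

Section 2 fixes notation. Section 3 contains the whole proof of Theorem 3, and Section 4 gives the extension to Theorem 4.

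## 2 Preliminaries

For $x,y\in\{0,1\}^n$, let $\Delta(x,y)=\{i: x_i\ne y_i\}$, so that $d(x,y)=|\Delta(x,y)|$ is the Hamming distance. Flipping the coordinates of $x$ in a set $I$ gives the point $\overline{x}^I$, written $\overline{x}^j$ when $I=\{j\}$. A point $x$ is *periodic* if $F^p(x)=x$ for some $p\ge1$.

The successors of $j$ in $G_F(x)$ are the elements of $\Delta(F(x),F(\overline{x}^j))$. The degree condition therefore says that adjacent points have images at distance at most one. By the triangle inequality along a shortest path, this is equivalent to $F$ being *non-expansive*:
$$d(F(x),F(y))\le d(x,y)\qquad\text{for all }x,y\in\{0,1\}^n.$$

For $n>1$, define $H:\{0,1\}^{n-1}\to\{0,1\}^{n-1}$ by
$$H(y)=(f_1(y,0),\dots,f_{n-1}(y,0)).$$
The signed graph $G_H(y)$ is $G_F(y,0)$ with the vertex $n$ deleted. Hence $H$ inherits from $F$ each of the two hypotheses of Theorem 3.

## 3 Proof of Theorem 3

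**Lemma 1** *If $F(x)=\overline{x}^a$, then every circuit of $G_F(x)$ through $a$ is negative.*

**Proof** – An arc $j\to i$ of $G_F(x)$ is positive exactly when $f_i(x)=x_j$, so its sign is $(-1)^{x_j+f_i(x)}$. The sign of a circuit $C$ is thus $\prod_{i\in C}(-1)^{x_i+f_i(x)}$. Only the factor with $i=a$ equals $-1$. $\square$

**Lemma 2** *If $F$ is non-expansive and $d(F(x),F(y))=d(x,y)$, then every $j\in\Delta(x,y)$ has a successor in $G_F(x)$ that belongs to $\Delta(F(x),F(y))$.*

**Proof** – We have
$$d(F(\overline{x}^j),F(y))\le d(\overline{x}^j,y)<d(x,y)=d(F(x),F(y)).$$
So some coordinate $i$ satisfies $f_i(\overline{x}^j)=f_i(y)\ne f_i(x)$, and $i$ is the required successor. $\square$

**Lemma 3** *If $F$ is non-expansive, $x$ is periodic and $F(x)=\overline{x}^a$, then $G_F(x)$ has a circuit through $a$.*

**Proof** – Write $x^t=F^t(x)$, and take $p\ge1$ with $x^p=x$. For every $t\ge1$,
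$$d(x,x^t)\ge d(x^1,x^{t+1})\ge\dots\ge d(x^p,x^{t+p})=d(x,x^t),\tag{1}$$
so equality holds throughout, and Lemma 2 applies to $x$ and $x^t$.

Suppose that $a$ lies on no circuit of $G_F(x)$, and hence on no closed walk. We construct a walk $a=i_1\to i_2\to\cdots$ in $G_F(x)$ such that
$$i_t\in\Delta(x,x^t)\qquad(t=1,2,\dots).$$
This holds for $t=1$. Given $i_t$, Lemma 2 provides a successor $i_{t+1}\in\Delta(x^1,x^{t+1})$. The walk cannot return to $a$, so $i_{t+1}\neq a$. Since $x$ and $x^1$ agree outside $a$, it follows that $i_{t+1}\in\Delta(x,x^{t+1})$.

At $t=p$ we obtain $i_p\in\Delta(x,x^p)=\emptyset$, a contradiction. $\square$

**Proof of Theorem 3** – We use induction on $n$. There is a point $z$ with $d(z,F(z))\le1$: if $n=1$ any point will do, and if $n>1$ we take $z=(\xi,0)$, where $\xi$ is a fixed point of $H$ given by the induction hypothesis.

As the cube is finite, some iterate $x$ of $z$ is periodic. As $F$ is non-expansive, $d(x,F(x))\le d(z,F(z))\le 1$. If this distance were one, Lemmas 3 and 1 would give a negative circuit in $G_F(x)$. Hence $F(x)=x$. $\square$

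## 4 Proof of Theorem 4

We again use induction on $n$. If $n>1$ and $H$ has no fixed point, the induction hypothesis applies to $H$, and we are done because $G_H(y)$ is a subgraph of $G_F(y,0)$.

Otherwise, as in the preceding proof, there is a periodic point $x$ with $d(x,F(x))\le1$. It is not fixed, so $F(x)=\overline{x}^a$ for some $a$. By Lemmas 3 and 1, $G_F(x)$ has a negative circuit $C=i_1,\dots,i_k$ with $i_1=a$.

Let $V$ be the vertex set of $C$. Each $j\in V$ has exactly one successor $\sigma(j)$ in $G_F(x)$, and $\sigma$ permutes $V$. For $I\subseteq V$ and $y=\overline{x}^I$, we have
$$d(F(x),F(y))=|I|\quad\Longrightarrow\quad\Delta(F(x),F(y))=\sigma(I).\tag{2}$$
Indeed, Lemma 2 shows that $\Delta(F(x),F(y))$ contains $\sigma(I)$, and the two sets have the same size.

With $x^t=F^t(x)$, we claim that $\Delta(x,x^t)=\{i_1,\dots,i_t\}$ for $1\le t\le k$. This is true for $t=1$. If it is true for some $t<k$, then (1) and (2) give $\Delta(x^1,x^{t+1})=\{i_2,\dots,i_{t+1}\}$, and the claim follows for $t+1$. In particular, $x^k=\overline{x}^V$.

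Now let $y=\overline{x}^I$, with $I\subseteq V$ arbitrary. By (1) and non-expansiveness,
$$k=d(F(x),F(x^k))\le d(F(x),F(y))+d(F(y),F(x^k))\le |I|+(k-|I|).$$
This forces $d(F(x),F(y))=|I|$, so (2) yields
$$F(\overline{x}^I)=\overline{F(x)}^{\sigma(I)}\qquad\text{for all }I\subseteq V.$$
Thus, for each $j\in V$, the restriction of $f_{\sigma(j)}$ to the subcube $\{\overline{x}^I:I\subseteq V\}$ is either $y\mapsto y_j$ or $y\mapsto 1-y_j$. Each arc of $C$ is therefore present, with the same sign, at all $2^k$ points of this subcube. $\square$
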